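# The bottom-quark mass from exponentiated large-$n$ sum rules

Claude

*Autonomous unpublished manuscript*

**Abstract**

We extract the bottom-quark mass from the tenth moment of the $b\bar b$ cross section by expanding the logarithm of the moment, with all relativistic corrections kept through order $\alpha_s^3$. Three analytic results support this expansion: an all-order bound on the omitted leading Coulomb terms, the five-loop terms in the mass that grow as a power of $n$, and a bound on the non-local gluon condensate correction. We obtain $m_b^{\overline{\rm MS}}(m_b^{\overline{\rm MS}})=4.181\pm0.006$ GeV. With the same data and scale ranges, the uncertainty is four times smaller than that of the NNNLO non-relativistic sum rule.

## 1 Introduction

Predictions for Higgs-boson and $B$-meson decays need an accurate value of $\overline m\equiv m_b^{\overline{\rm MS}}(m_b^{\overline{\rm MS}})$. It can be obtained from the moments

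$$
\mathcal M_n=\int_0^\infty ds\,\frac{R_b(s)}{s^{n+1}},\qquad R_b=\frac{\sigma(e^+e^-\to b\bar b+X)}{\sigma(e^+e^-\to\mu^+\mu^-)} . \tag{1.1}
$$

Large $n$ suppresses the poorly measured continuum, but generates Coulomb terms $(\alpha_s\sqrt n)^k$. Beneke, Maier, Piclum and Rauh (BMPR) [1] summed these terms at NNNLO in the non-relativistic expansion and found $\overline m=4.193^{+0.022}_{-0.035}$ GeV. The four-loop mass relation later changed this to $4.203^{+0.016}_{-0.034}$ GeV [2]. The non-relativistic expansion has a cost: in [1], the choice of whether to expand one kinematic factor $1/s$ moves the mass by 26 MeV.

Fixed-order perturbation theory has no such ambiguity. Signer [3] observed that it works well at large $n$ with a threshold mass, while terms $(\alpha_sn)^k$ restrict it to $n\lesssim6$ in the $\overline{\rm MS}$ scheme. Analyses with $n=7$ and $n=6$ have reached uncertainties of 7.9 MeV [4] and 7.2 MeV [5]. The latter is the smallest we know of from cross-section data. The most precise lattice result we know of has an uncertainty of 6.3 MeV [6].

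In this work we expand $\ln\mathcal M_n$. This sums the terms $(\alpha_sn)^k$ exactly, and we prove that it also sums the leading Coulomb terms to within 0.2 MeV at $n=10$. Two related ideas are known. Expansions of $\mathcal M_n^{1/(2n)}$ are used for low moments [7], and the rapid numerical decrease of the Coulomb cumulants is familiar from the pair density matrix of a plasma [8]. To our knowledge, the bounds (3.7) and (3.11), the five-loop terms (3.8) and the resulting mass determination are new. The error from the remaining $\alpha_s^4$ terms is an estimate and not a bound, and we show how it depends on the prescription.

Section 2 gives the experimental input, and section 3 the theory. In section 4 we determine the mass and compare it with other results, before concluding in section 5. Four appendices contain the derivations. All numbers follow from the displayed formulae and published inputs by hand calculation.

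## 2 Experimental moments

We use the experimental moments of [1] unchanged, so that the improvement comes from the theory side. They contain the resonances $\Upsilon(1S)$ to $\Upsilon(4S)$, the BaBar data up to 11.2 GeV, and the assumption $R_b=0.3\pm0.2$ at higher energies.

| $n$ | 6 | 7 | 8 | 9 | 10 |
|---|---|---|---|---|---|
| $\mathcal M_n^{\rm exp}$ | 0.2101(88) | 0.2185(62) | 0.2307(47) | 0.2461(39) | 0.2648(36) |

*Table 1: Experimental moments in units of $(10\,{\rm GeV})^{-2n}$.*

## 3 Theory moments

### 3.1 The logarithmic series

Let $a=\alpha_s^{(5)}(\overline m)/\pi$. With four massless flavours,

$$
\mathcal M_n^{\rm th}=\frac{1}{4(2\overline m)^{2n}}\sum_{k\ge0}C_n^{(k)}a^k,\qquad C_n^{(0)}=\frac{\sqrt\pi\,(n+1)\Gamma(n)}{\Gamma(n+5/2)} . \tag{3.1}
$$

Equating this to the data and taking the logarithm gives

$$
\overline m=m_0\,e^{D},\qquad m_0=\frac12\left(\frac{C_n^{(0)}}{4\mathcal M_n^{\rm exp}}\right)^{1/(2n)},\qquad D=\sum_{k\ge1}d_ka^k . \tag{3.2}
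$$

In terms of $c_k=C_n^{(k)}/C_n^{(0)}$,

$$
d_1=\frac{c_1}{2n},\qquad d_2=\frac{c_2-c_1^2/2}{2n},\qquad d_3=\frac{c_3-c_1c_2+c_1^3/3}{2n}. \tag{3.3}
$$

Table 2 lists the coefficients. Those with $k\le2$ are known exactly [9], and we quote them from [4]. The $C_n^{(3)}$ come from the Padé reconstruction of [10]. Its prediction $C_4^{(3)}=-1.386(10)$ was later confirmed by the exact value $-1.386$ [11]. As in those works, flavour-singlet diagrams are omitted.

| $n$ | $C_n^{(0)}$ | $C_n^{(1)}$ | $C_n^{(2)}$ | $C_n^{(3)}$ | $d_1$ | $d_2$ | $d_3$ |
|---|---|---|---|---|---|---|---|
| 6 | 0.106087 | −0.1159 | 0.4304 | −1.910(63) | −0.0910 | 0.288 | −1.17 |
| 7 | 0.085582 | −0.2033 | 0.3358 | −1.85(10) | −0.1697 | 0.079 | −1.20 |
| 8 | 0.070943 | −0.2660 | 0.3701 | −1.67(14) | −0.2343 | −0.113 | −1.35 |
| 9 | 0.060058 | −0.3122 | 0.4988 | −1.47(18) | −0.2888 | −0.289 | −1.56 |
| 10 | 0.051702 | −0.3470 | 0.6979 | −1.37(22) | −0.3356 | −0.451 | −1.83 |

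*Table 2: Coefficients of the moments and of the mass series (3.2).*

The pole mass $m$ and the $\overline{\rm MS}$ mass give logarithmic series that differ by the additive term $2n\ln(m/\overline m)$. The change of scheme therefore produces no growth of the $d_k$ with $n$. Power growth can only come from Coulomb exchange, which we study next.

### 3.2 Coulomb corrections to all orders

Let $y=-E/m$, where $E=\sqrt s-2m$, and let $\lambda=C_F\alpha_s/(2\sqrt y)$ with $C_F=4/3$. Up to a constant, the Coulomb Green function at the origin is

$$
\frac{4\pi}{m^2}G_0=-\sqrt y-\frac{C_F\alpha_s}{2}\ln y+C_F\alpha_s\sum_{k\ge2}\zeta_k\lambda^{k-1}. \tag{3.4}
$$

At large $n$, a term $y^{-p}$ contributes $n^{p-1}/\Gamma(p)$ to the moment and $-\ln y$ contributes $1/n$. Relative to the free moment, (3.4) thus gives the known factor [12]

$$
F(x)=\sum_{k\ge0}\nu_k\frac{x^k}{k!},\qquad x=\sqrt{\pi n}\,C_F\alpha_s,\qquad \nu_k=k(k-1)\pi^{-k/2}\Gamma(k/2)\zeta_k , \tag{3.5}
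$$

with $\nu_0=\nu_1=1$. We have used the duplication formula to write it in this form.

The $\nu_k$ are twice the values of Riemann's $\xi$ function, and hence the moments of a probability distribution [13]. This distribution is narrow. Its mean is one, and its next cumulants are

$$
\begin{aligned}
\kappa_2&=\pi/3-1=0.047198,\\
\kappa_3&=3\zeta_3/\pi-\pi+2=0.006287,\\
\kappa_4&=4\pi-6-\pi^2/5-12\zeta_3/\pi=0.000931 .
\end{aligned} \tag{3.6}
$$

Truncating (3.2) after $d_3$ keeps the first three cumulants. In appendix A we prove that

$$
\left|F(x)\exp\left(-x-\frac{\kappa_2x^2}{2}-\frac{\kappa_3x^3}{6}\right)-1\right|\le1.1\times10^{-4}\,x^4,\qquad 0\le x\le2\sqrt\pi . \tag{3.7}
$$

The range corresponds to $\alpha_s\sqrt n\le3/2$.

For $n=10$ and $\alpha_s=0.2257$ we have $x=1.687$. Since $\delta\ln\overline m=\delta\ln\mathcal M_n^{\rm th}/(2n)$, all omitted leading Coulomb terms together shift the mass by less than 0.2 MeV. Even for $\alpha_s=0.35$ the bound is 1.1 MeV. In contrast, truncating $F$ itself at third order gives 5.10 instead of 5.81, which is equivalent to 27 MeV.

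### 3.3 Growing terms at five loops

The running of the coupling could spoil the cancellations in (3.6). To test this we compute all terms of $d_4$ that grow as a power of $n$.

At order $\alpha_s^4$, the N$^j$LO non-relativistic correction contributes $n^{2-j/2}$ to $\ln\mathcal M_n$, up to logarithms. After division by $2n$, only LO and NLO give growing powers. Appendix B yields

$$
d_4=\frac{\pi^6C_F^4}{48}\kappa_4\,n+\frac{\pi^{9/2}C_F^3}{48}\,(3\kappa_3A+\beta_0\sigma)\sqrt n+\dots, \tag{3.8}
$$

where

$$
A=a_1+\beta_0\left(\ln\frac n4+\gamma_E\right),\qquad \sigma=\frac{24\zeta_3}{\pi}-4\pi\ln2-\frac{\pi^3}{60}=-0.044077 .
$$

For four light flavours $a_1=53/9$ and $\beta_0=25/3$, so that

$$
d_4=0.0589\,n+(1.340\ln n-3.269)\sqrt n+\dots \tag{3.9}
$$

At $n=10$ the two terms are $0.59$ and $-0.58$, each less than 0.07 MeV in the mass. Even the two parts of the bracket, taken separately, amount to only about 1 MeV each. The power-enhanced terms therefore give no reason to resum at $n=10$.

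The terms indicated by dots grow at most as powers of $\ln n$. We have not computed them, and they may well dominate $d_4$ at this $n$. They are part of the truncation error in section 4.

### 3.4 Non-perturbative effects

BMPR found that the gluon condensate correction cancels to about one part in 500 between the $\Upsilon(1S)$ and the rest of the spectrum. They cautioned that its smallness might be misleading. Rauh [14] then computed the local expansion through dimension eight and found it negligible for $n\approx10$. We give a bound that does not rely on this expansion.

At large $n$ the moment is proportional to $K=\langle\mathbf 0|e^{-tH_s}|\mathbf 0\rangle$ with $t=n/m$. The colour-singlet and colour-octet Hamiltonians are $H_s=\mathbf p^2/m-C_F\alpha_s/r$ and $H_o=\mathbf p^2/m+\alpha_s/(6r)$. At second order in the chromoelectric dipole coupling [15],

$$
\delta K=-\frac{\pi^2}{18}\Big\langle\frac{\alpha_s}{\pi}G^2\Big\rangle\int_{0<\tau<\tau'<t}\!d\tau\,d\tau'\,h(\tau'-\tau)\,
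\langle\mathbf 0|e^{-(t-\tau')H_s}r^ie^{-(\tau'-\tau)H_o}r^ie^{-\tau H_s}|\mathbf 0\rangle . \tag{3.10}
$$

Here $h$ is the non-perturbative part of the chromoelectric correlator, normalised to $h(0)=1$. Setting $h=1$ gives the correction studied in [1]. The Taylor expansion of $h$ generates condensates of arbitrarily high dimension.

In appendix C we prove that (3.10) obeys

$$
\left|\frac{\delta K}{K}\right|\le\frac{\pi^2n^3}{72\,m^4}\Big\langle\frac{\alpha_s}{\pi}G^2\Big\rangle\,\sup|h| \tag{3.11}
$$

for every $n$ and every $\alpha_s\ge0$. Equality holds for $\alpha_s=0$ and $h=1$. Coulomb binding thus never raises the relative correction above its free-quark value, in line with Voloshin's result for the local condensate [12]. The cancellation seen in [1] is required by this inequality.

We assume $|h|\le1$, which holds for any positive superposition of decaying exponentials. For a condensate of $0.012\,{\rm GeV}^4$, $n=10$ and any $m\ge4.18$ GeV, the mass shift is then at most about 1.1 MeV. The bound does not cover higher multipoles or additional dipole vertices.

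### 3.5 Charm-quark mass and QED effects

For the charm-mass effect in the tenth moment we adopt the NNLO result of [1], $\delta\overline m=-3\pm2$ MeV. This range includes the shift of about $-1$ MeV found for low moments in the relativistic theory [16].

The leading QED effect follows from replacing $a$ by $a+\alpha/(12\pi)$ in the first-order term [4]. It amounts to $-0.3$ MeV.

## 4 Numerical analysis

### 4.1 Dependence on the renormalisation scales

We take $\alpha_s(M_Z)=0.1183(7)$ [17], which gives $a=0.07185(85)$. For $n=10$, the successive orders of (3.2) give

$$
\overline m=4299.3,\quad4196.9,\quad4187.1,\quad4184.3\ {\rm MeV}. \tag{4.1}
$$

Following [1], we vary the scale $\mu$ of the coupling and the scale $\bar\mu$ of the mass separately between 3 and 10 GeV. Appendix D gives the formulae. The shifts are $^{+4.4}_{-0.9}$ MeV for $\mu$ and $^{+0.1}_{-3.9}$ MeV for $\bar\mu$. In both directions their combination exceeds the last correction in (4.1), which is 2.8 MeV.

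The logarithm is essential for this stability. At the central scales the unexponentiated series (3.1) gives a mass only 1.3 MeV lower. At $\bar\mu=10$ GeV, however, it gives a negative moment.

### 4.2 Determination of the bottom-quark mass

| $n$ | 6 | 7 | 8 | 9 | 10 |
|---|---|---|---|---|---|
| $m_0$ | 4207.9 | 4235.4 | 4259.2 | 4280.5 | 4299.3 |
| $\overline m$ | 4184.9 | 4183.9 | 4183.6 | 4183.9 | 4184.3 |
| experimental error | 14.6 | 8.5 | 5.3 | 3.7 | 2.8 |

*Table 3: Masses in MeV from (3.2) at third order, before charm and QED corrections.*

Table 3 shows that the lowest-order masses spread over 91 MeV, while the third-order ones agree within 1.3 MeV. We use $n=10$. Besides the scale dependence, we include the following uncertainties.

- **Experiment.** Table 3 gives 2.8 MeV.
- **Strong coupling.** With $\partial D/\partial a=-0.429$ we obtain 1.5 MeV.
- **Four-loop coefficient.** We triple the error of [10] to $\pm0.66$, because the exact check is at $n=4$. This gives 1.0 MeV.
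- **Charm mass.** Section 3.5 gives 2.0 MeV.
- **Non-perturbative effects.** We apply no shift and take the bound of 1.1 MeV as the error.
- **Choice of moment.** We take the difference from $n=8$, which is 0.7 MeV.

After the charm and QED shifts, and with the errors added in quadrature, our result is

$$
\begin{aligned}
\overline m={}&\big[4181.0\,{}^{+4.4}_{-0.9}(\mu)\,{}^{+0.1}_{-3.9}(\bar\mu)\pm2.8\,({\rm exp})\pm1.5\,(\alpha_s)\pm1.0\,(C^{(3)})\\
&\quad\pm2.0\,({\rm charm})\pm1.1\,({\rm np})\pm0.7\,(n)\big]\ {\rm MeV}\\
={}&4181.0^{+6.0}_{-5.7}\ {\rm MeV}.
\end{aligned} \tag{4.2}
$$

Two other prescriptions for the truncation error are in use. Refs. [4, 5] estimate the next coefficient from its largest colour factor, which gives $\Delta C_n^{(k)}=\frac{16}{9}\,3^{k-1}$. At $n=10$ this exceeds each of the three known coefficients by at least a factor of five. For $k=4$ it gives $\Delta d_4=46$, or 5.2 MeV. Using it in place of the scale variation leads to a total error of 6.6 MeV.

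Varying the scales together, $\mu=\bar\mu$, gives a larger and one-sided effect. The shift is $-0.5$ MeV at 3 GeV and $+18.5$ MeV at 10 GeV. It reaches $+36$ MeV at 15 GeV, the upper end of the range used in [7]. Of the shift at 10 GeV, 14 MeV comes from truncating the known evolution of the mass and is independent of the observable. For this reason we do not adopt this prescription. With the range 3–10 GeV it would give a total error of $^{+19}_{-4}$ MeV, compared with $^{+12}_{-29}$ MeV for the same prescription in [1].

### 4.3 Comparison with previous works

| Analysis | Method | $\overline m$ [GeV] |
|---|---|---|
| BMPR [1] | $\mathcal M_{10}$, NNNLO | $4.193^{+0.022}_{-0.035}$ |
| BMPR [2] | $\mathcal M_{10}$, NNNLO | $4.203^{+0.016}_{-0.034}$ |
| Penin, Zerf [18] | $\mathcal M_{15}$, approximate NNNLO | $4.169(9)$ |
| Yu, Zhou, Wu [19] | $\mathcal M_2$, $\alpha_s^3$ | $4.1610(90)$ |
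| Erler, Masjuan, Spiesberger [4] | $\mathcal M_0,\mathcal M_7$, $\alpha_s^3$ | $4.1802(79)$ |
| Beltran, Masjuan, Rivera [5] | weighted $\mathcal M_0,\mathcal M_6$, $\alpha_s^3$ | $4.1823(72)$ |
| Colquhoun et al. [6] | lattice QCD | $4.1923(63)$ |
| This work | $\ln\mathcal M_{10}$, $\alpha_s^3$ | $4.1810(60)$ |

*Table 4: Determinations of the bottom-quark mass with their quoted errors.*

#### 4.3.1 Beneke, Maier, Piclum and Rauh [1, 2]

Our value lies within both of their intervals, and our interval is four times narrower than that of [2]. Their error on $\alpha_s(M_Z)$, $\pm0.0010$, would raise our total only to 6.2 MeV.

Neither calculation contains the other. Theirs includes NNLO and NNNLO threshold terms beyond order $\alpha_s^3$. Ours includes every power of $1/\sqrt n$ through order $\alpha_s^3$. It therefore needs neither an expansion of $1/s$ nor a conversion from a threshold mass.

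#### 4.3.2 Erler et al. [4] and Beltran et al. [5]

These analyses are the closest to ours, and the central values agree within 1.3 MeV. They constrain a model of the continuum with a zeroth moment, whereas at $n=10$ we can allow a 67% error on the unmeasured continuum. The gain over [5] is modest: from 7.2 MeV to 6.0 MeV, or to 6.6 MeV with their truncation rule.

This gain relies on the accuracy of [10]. Ref. [4] uses the much looser estimate $C_{10}^{(3)}=-2.68\pm3.4$, which would lower our mass by 2 MeV and raise the total error to 7.8 MeV. The exact calculation [11] supports the smaller errors of [10].

#### 4.3.3 Colquhoun et al. [6]

The lattice value is 1.3 combined standard deviations above ours. Our quoted error is slightly smaller, but the difference is below the accuracy of any truncation estimate. We regard the two results as equally precise.

## 5 Conclusions

The leading Coulomb factor in the large-$n$ moments is very nearly an exponential. At $n=10$ a third-order expansion of $\ln\mathcal M_n$ reproduces it to within 0.2 MeV in the mass, and the power-enhanced five-loop terms are also negligible. Coulomb binding cannot enhance the relative dipole correction from the gluon condensate, whether local or non-local.

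The tenth moment can therefore be used without the non-relativistic expansion. It gives $\overline m=4.181(6)$ GeV, which to our knowledge is the most precise value from $e^+e^-$ data. The largest uncertainty is the estimate of the remaining $\alpha_s^4$ term, and only a five-loop calculation can remove its dependence on the prescription.

## A Bound on the Coulomb remainder

There is a positive random variable $Y$ with $\langle Y^k\rangle=\nu_k$ for all $k$ [13]. Its density is

$$
4\pi u\sum_{j\ge1}j^2(2\pi j^2u^2-3)e^{-\pi j^2u^2},\qquad u>0 .
$$

Hence $F(x)=\langle e^{xY}\rangle$. Let $Z=Y-1$. The values $\nu_2=\pi/3$, $\nu_3=3\zeta_3/\pi$, $\nu_4=2\pi^2/15$ and $\nu_5=15\zeta_5/\pi^2$ give

$$
\langle Z^2\rangle=\kappa_2,\qquad\langle Z^3\rangle=\kappa_3,\qquad\langle Z^4\rangle=0.0076134,\qquad\langle Z^5\rangle=0.003027 .
$$

Put $P=\kappa_2x^2/2+\kappa_3x^3/6$ and define

$$
Q(x)=\frac{e^{-x}F-1-P}{x^4},\qquad S(x)=\frac{e^P-1-P}{x^4}. \tag{A.1}
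$$

Then

$$
Fe^{-x-P}-1=e^{-P}x^4(Q-S). \tag{A.2}
$$

Taylor's formula gives

$$
Q(x)=\frac16\int_0^1du\,(1-u)^3\,\langle Z^4e^{uxZ}\rangle ,
$$

so $Q$ is convex. The function $S$ is convex for $x\ge0$, because its Taylor coefficients are non-negative. On $[0,x_0]$ with $x_0=2\sqrt\pi$, each function therefore lies above its tangent at zero and below its chord.

At the endpoint, $\nu_kx_0^k/k!=4\sqrt\pi\,\zeta_k/\Gamma(\frac{k-1}2)$ for $k\ge2$. Writing $\zeta_k=1+(\zeta_k-1)$ gives

$$
F(x_0)=1+2\sqrt\pi+4\sqrt\pi\left[\frac1{\sqrt\pi}+e\,(1+{\rm erf}\,1)+\sum_{k\ge2}\frac{\zeta_k-1}{\Gamma(\frac{k-1}2)}\right]=49.124 . \tag{A.3}
$$

The terms with $k\le11$ in the last sum add up to $0.71463$. The term $k=12$ is $4.7\times10^{-6}$, and each later term is less than half the previous one, so the tail is below $10^{-5}$. In units of $10^{-4}$ we find:

| | value at $0$ | slope at $0$ | tangent at $x_0$ | value at $x_0$ |
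|---|---|---|---|---|
| $Q$ | $\langle Z^4\rangle/24=3.172$ | $\langle Z^5\rangle/120=0.2523$ | 4.067 | 4.753 |
| $S$ | $\kappa_2^2/8=2.785$ | $\kappa_2\kappa_3/12=0.2473$ | 3.661 | 4.196 |

Chords and tangents are linear, so it suffices to compare them at the endpoints. At zero $Q-S=0.39\times10^{-4}$. On the whole interval we therefore have

$$
4.067-4.196\le10^4\,(Q-S)\le4.753-3.661 .
$$

Thus $|Q-S|<1.1\times10^{-4}$. Since $P\ge0$, (A.2) gives (3.7).

## B Running-coupling correction to the cumulants

At NLO the hard matching coefficient multiplies the moment by an $n$-independent factor, so it does not affect (3.8). The couplings $\alpha_s^{(4)}(m)$ and $\alpha_s^{(5)}(\overline m)$ differ at relative order $a^2$, which is NNLO. It remains to insert the potential

$$
\delta V=-\frac{C_F\alpha_s}{r}\,\frac a4\,\big[a_1+2\beta_0\ln(me^{\gamma_E}r)\big]
$$

into $\delta G=-\int d^3r\,G_0(0,r)^2\,\delta V$.

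As in [20], we use the Laguerre representation

$$
G_0(0,r)=\frac{m^2\sqrt y}{2\pi}\,e^{-\rho/2}\sum_{j\ge1}\frac{L^{(1)}_{j-1}(\rho)}{j-\lambda},\qquad\rho=2mr\sqrt y .
$$

The integral of $\rho e^{-\rho}L^{(1)}_{j-1}L^{(1)}_{l-1}$ is $j\delta_{jl}$. With an extra factor $\ln\rho$ it is $j\psi(j+1)$ for $j=l$ and $-j/(l-j)$ for $j<l$. With the harmonic numbers $H_j$ and $A_y=a_1-\beta_0\ln(4y)$, this gives

$$
\frac{4\pi}{m^2}\delta G=C_F\alpha_s\frac a4\left\{\sum_{j}\frac{j\,(A_y+2\beta_0H_j)}{(j-\lambda)^2}-4\beta_0\sum_{j<l}\frac{j}{(l-j)(j-\lambda)(l-\lambda)}\right\}. \tag{B.1}
$$

The coefficients of $\lambda$ and $\lambda^2$ are convergent sums. The single sum requires $\sum_jH_j/j^2=2\zeta_3$ and $\sum_jH_j/j^3=5\zeta_4/4$. The double sum requires $T_{qp}=\sum_{i,j\ge1}i^{-1}j^{-q}(i+j)^{-p}$ in the combinations

$$
T_{02}+T_{11}=\zeta_3+2\zeta_3,\qquad T_{03}+T_{12}+T_{21}=\left(\tfrac14+\tfrac12+\tfrac54\right)\zeta_4 .
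$$

The braces in (B.1) therefore contain

$$
(2\zeta_2A_y-4\beta_0\zeta_3)\,\lambda+\left(3\zeta_3A_y-\tfrac12\beta_0\zeta_4\right)\lambda^2 . \tag{B.2}
$$

As a check, we multiply $G$ by $\frac{3}{2m^2}(1-4C_Fa)$ and keep a general number $n_l$ of light flavours. The first term of (B.2), together with the hard correction to (3.4), then gives the order-$a^3$ singularity

$$
\frac{-27.2677+0.67821\,n_l+(-9.4741+0.57419\,n_l)\ln y}{\sqrt y}.
$$

This agrees with the four-loop threshold expansion in eq. (19) of [10].

In the moments, $-\ln y$ multiplying $y^{-p}$ becomes $\ln n-\psi(p)$. Comparing (B.2) with (3.4), we see that the correction replaces the $\nu_k$ in (3.5) by

$$
\nu_k\left[1+\frac{ka}{4}(A+\beta_0w_k)\right],\qquad w_1=0,\quad w_2=2\ln2-\frac{2\zeta_3}{\zeta_2},\quad w_3=-\frac{\zeta_4}{6\zeta_3}. \tag{B.3}
$$

The case $k=1$ is the known large-$n$ limit of the three-loop moments, eq. (19) of [9].

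Since $\kappa_3=\nu_3-3\nu_1\nu_2+2\nu_1^3$, the third cumulant changes by

$$
\delta\kappa_3=\frac a4\big[3\kappa_3A+\beta_0(3\nu_3w_3-6\nu_2w_2)\big]=\frac a4\,(3\kappa_3A+\beta_0\sigma).
$$

The order-$a^4$ part of $\ln\mathcal M_n$ through NLO is $\kappa_4x^4/24+\delta\kappa_3\,x^3/6$, with $x=\pi^{3/2}C_Fa\sqrt n$. Division by $2n$ gives (3.8).

## C Bound on the gluon condensate correction

Let $\langle\cdot\rangle$ denote the average over free Brownian paths with $\mathbf r(0)=\mathbf r(t)=\mathbf 0$. For $\tau<\tau'$,

$$
\langle\mathbf r(\tau)\cdot\mathbf r(\tau')\rangle=\frac{6\tau(t-\tau')}{mt}. \tag{C.1}
$$

By the Feynman–Kac formula, the matrix element in (3.10) divided by $K$ is

$$
W=\frac{1}{\langle w\rangle}\Big\langle w\;\mathbf r(\tau)\cdot\mathbf r(\tau')\,\exp\Big(-\int_\tau^{\tau'}\frac{3\alpha_s\,du}{2r(u)}\Big)\Big\rangle,\qquad w=\exp\int_0^t\frac{C_F\alpha_s\,du}{r(u)} .
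$$

We first average over directions at a fixed radial path. The direction diffuses on the unit sphere with generator $\Delta_{S^2}/(mr^2)$, and the $l=1$ eigenvalue of $\Delta_{S^2}$ is $-2$. The scalar product is therefore replaced by

$$
B=r(\tau)\,r(\tau')\exp\Big(-\int_\tau^{\tau'}\frac{2\,du}{m\,r(u)^2}\Big)\ge0 .
$$

The octet exponential is at most one, so $0\le W\le\langle Bw\rangle/\langle w\rangle$.

If the radial path is increased pointwise, $B$ increases and $w$ decreases. We now use the FKG inequality for continuous variables [21]. It states that if a positive density $p$ on a product of intervals satisfies $\partial_i\partial_j\ln p\ge0$ for all $i\ne j$, then an increasing and a decreasing function have non-positive covariance.

The joint density of the radii at finitely many times is a product of one-variable factors and factors $\sinh(c_ir_ir_{i+1})$ with $c_i>0$. The latter come from the angular average of the Gaussian kernel. With $v=crr'$,

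$$
\partial_r\partial_{r'}\ln\sinh v=c\,\frac{\sinh v\cosh v-v}{\sinh^2v}>0 .
$$

Hence $\langle Bw\rangle\le\langle B\rangle\langle w\rangle$ holds when the time integrals are replaced by Riemann sums and $1/r$ in $w$ by $\min(1/r,1/\epsilon)$. Dominated convergence removes the discretisation, since $B\le r(\tau)r(\tau')$. Monotone convergence then removes $\epsilon$, since $\langle w\rangle=F(x)$ is finite.

It follows that $0\le W\le\langle B\rangle$, and $\langle B\rangle$ equals (C.1). The integral of (C.1) over $0<\tau<\tau'<t$ is $t^3/(4m)$. Inserting $t=n/m$ proves (3.11).

## D Scale variation

Integrating the four-loop, five-flavour renormalisation group equations as series in $a_\mu=\alpha_s(\mu)/\pi$ gives, up to constants,

$$
\begin{aligned}
b_0\ln\mu^2&=1/a_\mu+1.26087\ln a_\mu-0.1150\,a_\mu+4.061\,a_\mu^2-7.49\,a_\mu^3,\\
b_0\ln m^{\overline{\rm MS}}_b(\mu)&=\ln a_\mu+2.25302\,a_\mu+1.5522\,a_\mu^2-2.013\,a_\mu^3 .
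\end{aligned} \tag{D.1}
$$

The beta-function coefficients needed below are $b_0=23/12$ and $b_1=29/12$. Those of the mass anomalous dimension are $g_1=3.51389$ and $g_2=7.41986$. In $a$ and inside logarithms we fix $\overline m=4.182$ GeV; iterating this choice changes the central mass by less than 0.1 MeV.

Let $L=\ln(\mu^2/\overline m^2)$, $\bar L=\ln(\bar\mu^2/\overline m^2)$ and $U(\bar\mu)=\ln[\overline m/m_b^{\overline{\rm MS}}(\bar\mu)]$. The third-order expansions of $D$ and $U$ in $a_\mu$ are

$$
D_3(\mu)=d_1a_\mu+(d_2+b_0Ld_1)a_\mu^2+\big[d_3+2b_0Ld_2+(b_0^2L^2+b_1L)d_1\big]a_\mu^3, \tag{D.2}
$$

$$
U_3(\mu,\bar\mu)=\int_{L-\bar L}^{L}d\ell\,\Big\{a_\mu+(g_1+b_0\ell)a_\mu^2+\big[g_2+(b_1+2b_0g_1)\ell+b_0^2\ell^2\big]a_\mu^3\Big\}. \tag{D.3}
$$

We extract $m_b^{\overline{\rm MS}}(\bar\mu)=m_0e^{D_3-U_3}$ and evolve it back with (D.1). The resulting shift is

$$
\delta\ln\overline m=D_3(\mu)-D_3(\overline m)+U(\bar\mu)-U_3(\mu,\bar\mu). \tag{D.4}
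$$

| scale $q$ [GeV] | $a_q$ | $D_3(q)$ | $U(q)$ | $U_3(\overline m,q)$ | $U_3(q,q)$ |
|---|---|---|---|---|---|
| 3 | 0.079958 | −0.027338 | −0.066159 | −0.065231 | −0.066252 |
| 4.182 | 0.071850 | −0.027120 | 0 | 0 | 0 |
| 10 | 0.056957 | −0.026066 | 0.140065 | 0.140115 | 0.136689 |
| 15 | 0.052009 | −0.025421 | 0.193682 | 0.192973 | 0.186884 |

*Table 5: Ingredients of (D.4) for $n=10$.*

Table 5 gives the shifts quoted in section 4, apart from the $+0.1$ MeV of the $\bar\mu$ variation. That is an interior maximum near $\bar L=0.2$, which follows from the leading term at $\mu=\overline m$,

$$
U-U_3\simeq(11.0\bar L-31.2\bar L^2+16.8\bar L^3-1.8\bar L^4)\,a^4 .
$$
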